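\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\K{{\mathbb{K}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\LL{{\mathcal{L}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Exponents of multiarrangements of arbitrary rank and jumping loci in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

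\begin{document}
\maketitle

\begin{abstract}
Abe proved that the exponents of a balanced $2$-multiarrangement of $h$ lines differ by at most $h-2$. We extend this to all ranks and all multiplicities: each exponent of a free multiarrangement lies between two numbers computed from the weighted intersection lattice. Both bounds are attained in every rank, and extremal elements give shift isomorphisms. In rank two we determine exactly which exponents occur over $\C$ for each multiplicity, and we show that the jumping loci are smooth of the expected codimension. Conditions for freeness follow.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $\K$ is a field of characteristic zero, $V=\K^\ell$ and $S=\K[x_1,\ldots,x_\ell]$. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ of $V$. We write $h=|\A|$ and assume that $\A$ is \textbf{essential}, i.e., that the $\alpha_H$ span $V^*$. For a \textbf{multiplicity} $m:\A\to\Z_{>0}$ put $|m|=\sum_H m(H)$ and $Q(m)=\prod_H\alpha_H^{m(H)}$. The \textbf{multiarrangement} $(\A,m)$ has the modules
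\begin{align*}
D(\A,m)&=\{\theta\in\Der(S)\mid \theta(\alpha_H)\in S\alpha_H^{m(H)}\ \mbox{for all } H\in\A\},\\
\Omega^1(\A,m)&=\{\omega\in Q(m)^{-1}\textstyle\bigoplus_i S\,dx_i\mid \omega(v)\ \mbox{has no pole along $H$ if } v\in H\in\A\},
\end{align*}
which are dual to each other \cite{Z}. We use the same notation for functions with some zero values. The degree of a homogeneous derivation or form is the degree of its coefficients. If $D(\A,m)$ is a free module, then $(\A,m)$ is called \textbf{free}, and the degrees $d_1\le\cdots\le d_\ell$ of a homogeneous basis are its \textbf{exponents}. Their sum is $|m|$.

For $\ell=2$ every multiarrangement is free, and Yoshinaga's criterion \cite{Y2} makes the number $\Delta(m)=d_2-d_1$ central to the freeness problem for $3$-arrangements. Call $m$ balanced if $m(H)\le|m|/2$ for all $H$. Wakefield and Yuzvinsky \cite{WY} computed the exponents when $m$ is not balanced or $|m|\le 2h-2$, and proved in the other cases that $\Delta(m)\le1$ for lines in general position. Their matrix method is developed further in \cite{Ma}. For arbitrary lines, Abe \cite{A} proved that
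\begin{equation}\label{abe}
\Delta(m)\le h-2\qquad\mbox{if $m$ is balanced,}
\end{equation}
and constructed a shift isomorphism in the case of equality. This leaves two questions. What does (\ref{abe}) become in higher rank? And in rank two, which values of $\Delta(m)$ occur for a given $m$, and on how large a set of arrangements? We answer both.

For $\mu:\A\to\Z_{\ge0}$ and a linear subspace $X\subset V$, put $\A_X=\{H\in\A\mid H\supset X\}$ and $|\mu_X|=\sum_{H\in\A_X}\mu(H)$. Let $P_\mu$ be the least concave function on $[0,\ell]$ with $P_\mu(\codim X)\ge|\mu_X|$ for all $X$. Its slopes
$$
\lambda_i(\mu)=P_\mu(\ell-i+1)-P_\mu(\ell-i)\qquad(i=1,\ldots,\ell)
$$
are the \textbf{densities} of $\mu$. They satisfy $\lambda_1\le\cdots\le\lambda_\ell$ and $\sum\lambda_i=|\mu|$. Only those $X$ in the intersection lattice $L(\A)$ matter here, so the densities are combinatorial. We call $\mu$ \textbf{balanced} if all its densities are equal, that is, if
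$$
\ell\,|\mu_X|\le|\mu|\codim X\qquad\mbox{for all } X,
$$
and \textbf{strictly balanced} if the inequality is strict for $X\ne0,V$. These are the usual Harder--Narasimhan slopes and stability conditions of a weighted arrangement; see e.g.\ \cite{BP} for the latter. Our first theorem assumes nothing about $m$.

\begin{theorem}\label{bound}
Let $(\A,m)$ be a multiarrangement, $1\le i\le\ell$ and $d\ge1$.
\begin{itemize}
\item[(1)] If $D(\A,m)$ contains $i$ homogeneous $S$-independent elements of degree at most $d$, then $d\ge\lambda_i(m-1)+1$.
\item[(2)] If $\Omega^1(\A,m)$ contains $\ell-i+1$ homogeneous $S$-independent elements of degree at most $-d$, then $d\le\lambda_i(m+1)-1$.
\end{itemize}
In particular, if $(\A,m)$ is free, then
$$
\lambda_i(m-1)+1\ \le\ d_i\ \le\ \lambda_i(m+1)-1\qquad(i=1,\ldots,\ell).
$$
\end{theorem}

For $i=\ell=2$ the upper bound says $\Delta(m)\le\max\{h-2,\ 2\max m-|m|\}$, which contains (\ref{abe}). In any rank, if $(\A,m)$ is free and $m-1$, $m+1$ are balanced, we obtain
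\begin{equation}\label{sym}
\left|\,d_i-\frac{|m|}{\ell}\,\right|\ \le\ \frac h\ell-1\qquad(i=1,\ldots,\ell).
\end{equation}
Both ends of this interval are attained in every rank (Example \ref{cox}).

The extremal cases have a special structure. Let $\nabla_\theta$ denote the operator applying $\theta$ to the coefficients of a derivation or a form. We call $\A$ \textbf{irreducible} if there is no decomposition of $V^*$ into two nonzero summands such that each $\alpha_H$ lies in one of them.

\begin{theorem}\label{shift}
Let $\epsilon:\A\to\{0,1\}$ be any function.
\begin{itemize}
\item[(1)] Assume that $\A$ is irreducible and $m-1$ is balanced. If $\theta_0\in D(\A,m)$ is nonzero and homogeneous of degree $(|m|-h)/\ell+1$, then $\theta\mapsto\nabla_\theta\theta_0$ is an isomorphism $D(\A,\epsilon)\to D(\A,m-1+\epsilon)$.
\item[(2)] Assume that $m+1$ is strictly balanced. If $\omega_0\in\Omega^1(\A,m)$ is nonzero and homogeneous of degree $1-(|m|+h)/\ell$, then $\theta\mapsto\nabla_\theta\omega_0$ is an isomorphism $D(\A,\epsilon)\to\Omega^1(\A,m+1-\epsilon)$.
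\end{itemize}
\end{theorem}

A derivation giving the isomorphism in (1) is called universal. Such derivations were introduced for Coxeter arrangements by Yoshinaga \cite{Y1}, and the case $\ell=2$ of (1) is in \cite{A}. In higher rank the closest result is due to Abe, Maehara, R\"ohrle and Wiesner \cite{AMRW}. Their criterion for universality requires that $(\A,m-1)$ be free with equal exponents and that $D(\A,m)$ be critical. In Theorem \ref{shift} these become consequences of numerical conditions, which are also necessary (Remark \ref{conv}).

Next we return to rank two, with $\K=\C$. Fix $h\ge3$ and positive integers $m=(m_1,\ldots,m_h)$. Let $\mathcal C_h\subset(\PP^1)^h$ be the variety of $h$-tuples of distinct lines in $\C^2$, and let $Z_\delta\subset\mathcal C_h$ be the locus where $\Delta(m)=\delta$. Put $\kappa=2$ if some $m_i$ equals $1$, and $\kappa=0$ otherwise, and define
$$
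\delta_{\max}(m)=\min\{\,h-2,\ \ |m|-2\max m,\ \ |m|-2h+\kappa\,\}.
$$

\begin{theorem}\label{loci}
Assume that $m$ is balanced and $|m|\ge2h-2$. Let $\delta\ge0$ with $\delta\equiv|m|\pmod 2$.
\begin{itemize}
\item[(1)] $Z_\delta$ is nonempty if and only if $\delta\le\delta_{\max}(m)$.
\item[(2)] In that case $Z_\delta$ is smooth of pure codimension $\max\{\delta-1,0\}$ in $\mathcal C_h$, and its closure is $\bigcup_{\delta'\ge\delta}Z_{\delta'}$.
\end{itemize}
\end{theorem}

For the multiplicities excluded here, the exponents do not depend on the lines and are given in \cite{WY}. So the possible exponents are now known for every $m$. The three inequalities in $\delta_{\max}$ come from \cite{A} and from elementary facts in \cite{WY}; what is new in (1) is that there is no further obstruction. Part (2) contains the generic result of \cite{WY} as its first case, and it explains (\ref{abe}): the codimension $\delta-1$ cannot exceed the number $h-3$ of moduli.

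The proof views a derivation as a rational self-map of $\PP^1$. It uses Thurston's contraction argument for quadratic differentials \cite{DH}, as in the transversality theorems of Epstein and of \cite{LSS}, and an existence theorem from \cite{CGNPP}. Rational maps with fixed critical points also appear, in particular low degrees, in work of Anghel and Stan on Terao's conjecture \cite{AS}.

We give two applications to freeness. The first is a combinatorial necessary condition in every rank.

\begin{cor}\label{simple}
If $\A$ is free (with $m\equiv1$), then its largest exponent satisfies
$$
d_\ell\le 2\max_{X\ne V}\frac{|\A_X|}{\codim X}-1 .
$$
If the constant multiplicity is strictly balanced and $d_\ell=2h/\ell-1$, then $d_i+d_{\ell+1-i}=2h/\ell$ for all $i$, and $(\A,2)$ is free with all exponents equal to $2h/\ell$.
\end{cor}

For balanced $3$-arrangements the inequality reads $h\le3d_2$, the classical bound on the number of invariant lines of a vector field; see \cite{P}.

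For a $2$-arrangement $\A$, let $\tau(\A)$ be the transcendence degree over $\Q$ of the field generated by the cross-ratios of its lines.

\begin{cor}\label{trdeg}
Let $(\A,m)$ be a balanced $2$-multiarrangement with $h\ge3$ and $|m|\ge2h-2$. Then
$$
\Delta(m)\le h-2-\tau(\A).
$$
Suppose moreover that $(\A,m)$ is a Ziegler restriction of a $3$-arrangement $\B$ whose characteristic polynomial is $(t-1)(t-a)(t-b)$ with $a,b\in\Z$. If $|a-b|\ge h-3-\tau(\A)$, then $\B$ is free.
\end{cor}

The criterion of \cite{A} requires $|a-b|\ge h-3$. We do not settle Terao's conjecture, and for $\ell\ge3$ we do not determine the exact range of exponents for an individual multiplicity.

Section one collects tools. Theorems \ref{bound}, \ref{shift} and \ref{loci} are proved in sections two, three and four, and the two corollaries in section five.

\section{Preliminaries}

Extending $\K$ changes neither $L(\A)$ nor the Hilbert functions and freeness of our modules, so we assume that $\K$ is algebraically closed. We write $S_d$ for the space of forms of degree $d$, and $X^\perp\subset V^*$ for the annihilator of a subspace $X$. Recall that rational functions $f_1,\ldots,f_w$ are algebraically independent if and only if $df_1\wedge\cdots\wedge df_w\ne0$.

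\begin{theorem}[Saito's criterion, \cite{Z}]\label{saito}
Let $\mu:\A\to\Z_{\ge0}$. A family of $\ell$ homogeneous $S$-independent elements of $D(\A,\mu)$, respectively $\Omega^1(\A,\mu)$, is a basis if and only if the sum of their degrees is $|\mu|$, respectively $-|\mu|$.
\end{theorem}

The \textbf{Ziegler restriction} of an arrangement $\B$ to $H_0\in\B$ consists of the subspaces $H\cap H_0$ $(H\in\B,\ H\ne H_0)$, each weighted by the number of $H$ that give it.

\begin{theorem}[\cite{Y2}, Theorem 3.2]\label{yoshi}
Let $\B$ be a $3$-arrangement with characteristic polynomial $(t-1)(t^2-c_1t+c_2)$, and let $d_1,d_2$ be the exponents of a Ziegler restriction, so that $d_1+d_2=c_1$. Then $c_2\ge d_1d_2$, with equality if and only if $\B$ is free.
\end{theorem}

\begin{theorem}[\cite{CGNPP}, Theorem 1]\label{cf}
Let $d\ge2$ and $n\le d$, and let $k_1,\ldots,k_n$ be integers with $1\le k_j\le d-1$ and $\sum k_j=2d-2$. Then there is a complex rational map of degree $d$ with exactly $n$ critical points, all fixed, of local degrees $k_j+1$.
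\end{theorem}

Such a map has $d+1$ distinct fixed points. Indeed, a multiple fixed point is parabolic, so it attracts a critical point with an infinite orbit \cite[\S10]{Mi}.

We also need two elementary lemmas.

\begin{lemma}\label{slope}
Let $\mu:\A\to\Z_{\ge0}$ and $t>0$. Let $X$ maximize $g(X)=|\mu_X|-t\codim X$ among all subspaces of $V$. Then $X\in L(\A)$, $\lambda_i(\mu)\le t$ for $i\le\dim X$, and $\lambda_i(\mu)\ge t$ for $i>\dim X$.
\end{lemma}

\noindent
\textbf{Proof}. If $X\notin L(\A)$, replacing $X$ by $\bigcap_{H\in\A_X}H$ increases $g$. The affine function $r\mapsto g(X)+tr$ majorizes $P_\mu$ and agrees with it at $r=\codim X$. So the slopes of $P_\mu$ are at least $t$ to the left of this point and at most $t$ to the right. \owari

\begin{lemma}\label{curve}
Let $\B$ be an arrangement in $V$, not necessarily essential. Let $\LL$ be a $w$-dimensional space of homogeneous rational functions of one degree $d\ne0$, with poles only on $\B$, where $1\le w\le\ell$. Assume that a basis of $\LL$ is algebraically dependent, and let $\Sigma\subset\LL\setminus\{0\}$ be finite and nonempty. Then there are a smooth irreducible projective curve $C$ and a nonconstant morphism $\gamma:C\to\PP(V)$ such that:
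\begin{itemize}
\item[(a)] $\gamma(C)$ lies in no $H\in\B$, and for each $p\in C$ the intersection $X_p$ of the hyperplanes of $\B$ through $\gamma(p)$ has codimension less than $w$;
\item[(b)] the $\gamma^*f$, $f\in\Sigma$, are nonzero rational sections of $\gamma^*\mathcal O(d)$, and they are constant multiples of each other.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof}. As $d\ne0$, a basis $f_1,\ldots,f_w$ of $\LL$ satisfies a nontrivial homogeneous relation. In particular $w\ge2$. Take a general $w$-dimensional subspace $U\subset V$. It meets each $X\in L(\B)$ of codimension at least $w$ only in $0$, and $\PP(U)$ contains a point $o$ outside $\B$ at which no element of $\Sigma$ vanishes. The rational map $(f_1:\cdots:f_w)$ from $\PP(U)$ to $\PP^{w-1}$ is defined at $o$, and its image lies in a hypersurface. Hence its fiber through $o$ contains an irreducible curve through $o$. Let $C$ be the normalization of the closure of this curve. \owari

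\section{Proof of Theorem \ref{bound}}

If the coefficients of $\theta\in D(\A,m)$ are algebraically independent, the bound on $\deg\theta$ comes from their Jacobian determinant. For $\ell\ge3$ this determinant may vanish even though the coefficients are linearly independent. The next proposition shows that the bound survives.

\begin{prop}\label{der}
Let $\B$ be a nonempty arrangement in $V$, not necessarily essential, with a multiplicity $m$. Let $E\subset V^*$ be the span of the $\alpha_H$, $H\in\B$. Let $\theta:E\to S_d$ be a linear map of rank $w$ such that $0\ne\theta(\alpha_H)\in S\alpha_H^{m(H)}$ for all $H\in\B$. Then
\begin{equation}\label{key}
|m|-|\B|\le w(d-1).
\end{equation}
If equality holds, then $\dim E=w$ and a basis of $\theta(E)$ is algebraically independent.
\end{prop}

\noindent
\textbf{Proof}. Let $f_1,\ldots,f_w$ be a basis of $\LL=\theta(E)$.

\medskip\noindent
\emph{Step 1: the independent case.} Suppose that $\eta=df_1\wedge\cdots\wedge df_w\ne0$. Up to a scalar, $\eta$ does not depend on the basis, and any $\theta(\alpha_H)$ can be taken as $f_1$. So $Q(m-1)$ divides the coefficients of $\eta$, which have degree $w(d-1)$. This gives (\ref{key}).

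If equality holds, then $\eta=Q(m-1)\eta_0$ with $\eta_0$ constant. Evaluation at a general point shows that $\eta_0=dy_1\wedge\cdots\wedge dy_w$ for some linear forms $y_j$. Since $df\wedge\eta_0=0$ for $f\in\LL$, we have $\LL\subset\K[y_1,\ldots,y_w]$. Each $\alpha_H$ divides a nonzero element of this ring, so it lies in the span of the $y_j$. Thus $\dim E=w$.

\medskip
Step 1 covers the case $\ell=1$. We now assume that the $f_j$ are algebraically dependent and that (\ref{key}) holds in fewer than $\ell$ variables, and we prove that (\ref{key}) is strict. Choose $\B_0\subset\B$ such that the $\theta(\alpha_H)$, $H\in\B_0$, form a basis of $\LL$. Put $n(H)=m(H)$ for $H\in\B_0$, and $n(H)=m(H)-1$ otherwise. Then $|n|=|m|-|\B|+w$, so we have to show that $|n|<wd$.

\medskip\noindent
\emph{Step 2: a local inequality.} Let $X\in L(\B)$ with $X\ne0,V$. Write $\ord_Xf$ for the order of vanishing of $f$ along $X$. For a subspace $\mathcal M\subset S_d$ put
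$$
\wt_X\mathcal M=\sum_{k\ge1}\dim\{f\in\mathcal M\mid\ord_Xf\ge k\}.
$$
We claim that
\begin{equation}\label{local}
\wt_X\theta(X^\perp)\ge|n_X| .
\end{equation}
Let $E^k=\{\alpha\in X^\perp\mid\ord_X\theta(\alpha)\ge k\}$ and $w_k=\dim E^k/E^{k+1}$. The $\alpha_H$ with $H\supset X$ span $X^\perp$, so $E^1=X^\perp$. Therefore
$$
\dim\theta(X^\perp)=\sum_{k\ge1}w_k,\qquad \wt_X\theta(X^\perp)=\sum_{k\ge1}kw_k .
$$
Let $\B^k$ be the set of $H\in\B_X$ with $\ord_X\theta(\alpha_H)=k$. Choose coordinates such that $x_1,\ldots,x_r$ is a basis of $X^\perp$; here $r<\ell$. For $\alpha\in E^k$, take the part of $\theta(\alpha)$ of degree $k$ in $x_1,\ldots,x_r$, and substitute a fixed general point for $(x_{r+1},\ldots,x_\ell)$. This defines a linear map $\theta_k:E^k\to\K[x_1,\ldots,x_r]_k$ of rank at most $w_k$. For $H\in\B^k$ the form $\theta_k(\alpha_H)$ is nonzero, and it is divisible by $\alpha_H^{m(H)}$ because $\alpha_H$ involves only $x_1,\ldots,x_r$. By induction,
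$$
\sum_{H\in\B^k}(m(H)-1)\le(k-1)w_k .
$$
Summing over $k$ gives $|(m-1)_X|\le\wt_X\theta(X^\perp)-\dim\theta(X^\perp)$. Since $\dim\theta(X^\perp)\ge|\B_0\cap\B_X|$, (\ref{local}) follows.

\medskip\noindent
\emph{Step 3: choice of a curve.} For each chain in $L(\B)$, fix a coordinate system in which all members of the chain are coordinate subspaces. Call a set $M$ of $w$ monomials of degree $d$ in such a system \emph{admissible} if the coordinate projection from $\LL$ to the span of $M$ is bijective. For $u\in M$ let $f_{M,u}\in\LL$ be the preimage of $u$. If $X$ belongs to the chain, the projection embeds $\{f\in\LL\mid\ord_Xf\ge k\}$ in the span of $\{u\in M\mid\ord_Xu\ge k\}$. Hence
\begin{equation}\label{mon}
\sum_{u\in M}\ord_Xu\ge\wt_X\LL .
\end{equation}
Apply Lemma \ref{curve} to the finite set $\Sigma$ of all the $f_{M,u}$ and all the $\theta(\alpha_H)$. For a form $f$ and $p\in C$, write $\ord_pf$ for the order of the section $\gamma^*f$ at $p$. All elements of $\Sigma$ have the same order $b_p\ge0$ at $p$. With $e=\deg\gamma^*\mathcal O(1)>0$ we have
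\begin{equation}\label{deg}
\sum_{p\in C}b_p=de,\qquad\sum_{p\in C}\ord_p\alpha_H=e\quad(H\in\B).
\end{equation}

\medskip\noindent
\emph{Step 4: the estimate at a point.} Suppose that $\gamma(p)$ lies on some hyperplane $H\in\B$. Then $b_p=\ord_p\theta(\alpha_H)>0$. We claim that
\begin{equation}\label{point}
wb_p>\sum_{H\in\B}n(H)\ord_p\alpha_H .
\end{equation}
Let $t_1>\cdots>t_s$ be the positive values of $\ord_p\alpha_H$ $(H\in\B)$. Put $t_{s+1}=0$ and $c_j=t_j-t_{j+1}$. Let $X_j$ be the intersection of the $H$ with $\ord_p\alpha_H\ge t_j$. Every element of $X_j^\perp$ has order at least $t_j$ at $p$, so $H\supset X_j$ if and only if $\ord_p\alpha_H\ge t_j$. We obtain a chain $X_1\supset\cdots\supset X_s=X_p$ with $\codim X_s<w$.

For a monomial $u$ in the coordinates attached to this chain, set $\nu(u)=\sum_jc_j\ord_{X_j}u$. Then $\ord_pu\ge\nu(u)$, because this holds for each coordinate. Choose an admissible $M$ minimizing $\sum_{u\in M}\nu(u)$. If a monomial $u'$ occurs in $f_{M,u}$, then $(M\setminus\{u\})\cup\{u'\}$ is admissible, and so $\nu(u')\ge\nu(u)$. It follows that $b_p=\ord_pf_{M,u}\ge\nu(u)$ for each $u\in M$. By (\ref{mon}) and (\ref{local}),
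\begin{align*}
wb_p\ \ge\ \sum_{u\in M}\nu(u)\ &\ge\ \sum_jc_j\wt_{X_j}\LL\ \ge\ \sum_jc_j\wt_{X_j}\theta(X_j^\perp)\\
&\ge\ \sum_jc_j|n_{X_j}|\ =\ \sum_{H\in\B}n(H)\ord_p\alpha_H .
\end{align*}
Suppose that the first inequality is an equality. Then $\nu(u)=b_p>0$ for all $u\in M$. So every monomial occurring in an element of $\LL$ has positive $\nu$, and hence all of $\LL$ vanishes on $X_s$. Since $\dim\theta(X_s^\perp)<w$, we get $\wt_{X_s}\LL>\wt_{X_s}\theta(X_s^\perp)$, and the third inequality is strict. This proves (\ref{point}).

At all other points of $C$, the right side of (\ref{point}) is zero and the left side is nonnegative. Summing over $C$ and using (\ref{deg}), we obtain $wde>|n|e$. \owari
\medskip

For forms of negative degree, the degenerate case does not occur at all.

\begin{prop}\label{form}
Let $\omega\in\Omega^1(\A,m)$ be homogeneous of degree $-d<0$. Let $X\subset V$ be a subspace, put $Y=\{v\in X\mid\omega(v)=0\}$, and assume that $w=\dim X/Y>0$. Then a basis of $\omega(X)$ is algebraically independent, and
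$$
w(d+1)\le|(m+1)_Y|-|(m+1)_X| .
$$
\end{prop}

\noindent
\textbf{Proof}. Put $\LL=\omega(X)$ and $\B=\A_Y\setminus\A_X$. If $H\in\A\setminus\B$, then $X=(X\cap H)+Y$, so the elements of $\LL$ have no pole along $H$. For each $Z\in L(\B)$ with $\codim Z<w$, the subspace $\omega(X\cap Z)$ of $\LL$ is nonzero. Choose a nonzero element $f_Z$ in it. This function has no pole along any hyperplane containing $Z$.

Suppose that a basis of $\LL$ is algebraically dependent, and apply Lemma \ref{curve} to $\Sigma=\{f_Z\}$. For each $p\in C$, the section $\gamma^*f_{X_p}$ is regular at $p$. Since the $\gamma^*f_Z$ are proportional, they are regular everywhere. This is impossible for nonzero sections of $\gamma^*\mathcal O(-d)$.

Thus $\eta=df_1\wedge\cdots\wedge df_w\ne0$ for a basis $f_1,\ldots,f_w$ of $\LL$. Its coefficients have degree $-w(d+1)$. Given $H\in\B$, we may choose $f_2,\ldots,f_w\in\omega(X\cap H)$. So $\eta$ has a pole of order at most $m(H)+1$ along $H$, and it has no poles outside $\B$. The inequality follows. \owari
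\medskip

\noindent
\textbf{Proof of Theorem \ref{bound}}. (1) Let $\mu=m-1$ and $t>d-1$, and take $g$ and $X$ as in Lemma \ref{slope}. We claim that every homogeneous $\theta\in D(\A,m)$ of degree at most $d$ kills $X^\perp$. Let $Y\supset X$ be the intersection of those $H\in\A_X$ with $\theta(\alpha_H)=0$ (so $Y=V$ if there are none). Then $\theta$ kills $Y^\perp$, and its rank on $X^\perp$ is at most $\dim Y/X$. If $Y\ne X$, Proposition \ref{der} for $\B=\A_X\setminus\A_Y$ gives
$$
|\mu_X|-|\mu_Y|\le(d-1)\dim Y/X<t\dim Y/X .
$$
This means $g(Y)>g(X)$, a contradiction, and the claim follows. So the given $i$ derivations lie in $S\otimes X$, whence $i\le\dim X$ and $\lambda_i(m-1)\le t$. Now let $t$ decrease to $d-1$.

(2) Let $\mu=m+1$ and $0<t<d+1$, and take $g$ and $X$ as in Lemma \ref{slope}. Let $\omega\in\Omega^1(\A,m)$ be homogeneous of degree at most $-d$. If $\omega(X)\ne0$, Proposition \ref{form} gives a subspace $Y$ with $g(Y)-g(X)\ge w(d+1-t)>0$, a contradiction. So the given $\ell-i+1$ forms vanish on $X$, whence $i>\dim X$ and $\lambda_i(m+1)\ge t$. Now let $t$ increase to $d+1$.

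If $(\A,m)$ is free, then $d_1\ge1$ since $\A$ is essential, and the dual basis of $\Omega^1(\A,m)$ has degrees $-d_1,\ldots,-d_\ell$. Apply (1) and (2) with $d=d_i$. \owari

\begin{example}\label{cox}
Let $\A$ be an irreducible Coxeter arrangement with Coxeter number $c$, so that $h=\ell c/2$. Constant multiplicities are balanced. Indeed, for unit roots $\alpha_H$ the operator $\sum_H\alpha_H\otimes\alpha_H$ is $h/\ell$ times the identity by irreducibility, and its trace on $X^\perp$ is at least $|\A_X|$. For $m\equiv2k+1$, Terao \cite{T} proved that $(\A,m)$ is free with $d_1=kc+1$ and $d_\ell=(k+1)c-1$. These are the two ends of the interval (\ref{sym}).
\end{example}

\section{Proof of Theorem \ref{shift}}

The main point is to show that the Jacobian determinant is nonzero. The remaining argument is the standard one, as in \cite{Y1,AMRW}.
\medskip

\noindent
\textbf{Proof of Theorem \ref{shift}}. (1) Put $d=\deg\theta_0$ and $\mu=m-1$, so that $|\mu|=\ell(d-1)$. Let $\B=\{H\in\A\mid\theta_0(\alpha_H)\ne0\}$, which is nonempty, and let $Y$ be the intersection of the other hyperplanes. Then $\theta_0$ kills $Y^\perp$, and $\A_Y=\A\setminus\B$. Let $E$ be the span of the $\alpha_H$, $H\in\B$. The rank $w$ of $\theta_0$ on $E$ is at most $\dim Y$. Since $\mu$ is balanced,
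$$
\sum_{H\in\B}\mu(H)=|\mu|-|\mu_Y|\ge(d-1)\dim Y\ge w(d-1).
$$
So equality holds in Proposition \ref{der}, and $\dim E=w\le\dim Y$. The sum $V^*=E+Y^\perp$ is therefore direct, and irreducibility forces $Y^\perp=0$. Thus $w=\ell$, and the coefficients of $\theta_0$ are algebraically independent.

The derivations $\nabla_{\partial_{x_j}}\theta_0\in D(\A,m-1)$ are therefore $S$-independent, and they form a basis by Theorem \ref{saito}. So $\theta\mapsto\nabla_\theta\theta_0$ is an isomorphism $\Der(S)\to D(\A,m-1)$. Write $\theta_0(\alpha_H)=\alpha_H^{m(H)}g_H$. Then $\alpha_H$ does not divide $g_H$, since otherwise (\ref{key}) would fail for a larger multiplicity. The formula
$$
(\nabla_\theta\theta_0)(\alpha_H)=\alpha_H^{m(H)-1}\bigl(m(H)\,g_H\,\theta(\alpha_H)+\alpha_H\,\theta(g_H)\bigr)
$$
shows that $\alpha_H^{m(H)}$ divides $(\nabla_\theta\theta_0)(\alpha_H)$ if and only if $\alpha_H$ divides $\theta(\alpha_H)$. This proves (1).

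(2) Put $d=-\deg\omega_0\ge1$ and $\mu=m+1$, so that $|\mu|=\ell(d+1)$. Proposition \ref{form} with $X=V$ gives $(d+1)\codim Y\le|\mu_Y|$, where $Y\ne V$. Since $\mu$ is strictly balanced, $Y=0$. Hence the coefficients of $\omega_0$ are algebraically independent, and the forms $\nabla_{\partial_{x_j}}\omega_0$ are a basis of $\Omega^1(\A,m+1)$ by Theorem \ref{saito}.

For $v\notin H$, the pole of $\omega_0(v)$ along $H$ has order exactly $m(H)$. Otherwise the Jacobian determinant of $\omega_0$, of degree $-|\mu|$, would become a polynomial after multiplication by $Q(\mu)/\alpha_H$. So $(\nabla_\theta\omega_0)(v)=\theta(\omega_0(v))$ has a pole of order at most $m(H)$ along $H$ if and only if $\alpha_H$ divides $\theta(\alpha_H)$. This proves (2). \owari

\begin{rem}\label{conv}
Conversely, let $\theta_0\in D(\A,m)$ be homogeneous of degree $d$, and assume that $\theta\mapsto\nabla_\theta\theta_0$ maps $\Der(S)$ isomorphically onto $D(\A,m-1)$. Then $\ell(d-1)=|m|-h$ by Theorem \ref{saito}, and no $\theta_0(\alpha_H)$ is zero. Proposition \ref{der} for $\B=\A_X$ shows that $m-1$ is balanced.
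\end{rem}

\section{Proof of Theorem \ref{loci}}

In this section $\K=\C$, $\ell=2$, and $m$ and $\delta$ are as in Theorem \ref{loci}. Put $d=(|m|-\delta)/2$, and let $Z_{\ge\delta}$ be the locus where $D(\A,m)$ has a nonzero element of degree $d$. We use coordinates $x,y$ on $\C^2$ and $z=x/y$ on $\PP^1$. A nonzero homogeneous derivation $\theta$ defines a rational map $\phi=\theta(x)/\theta(y)$ of $\PP^1$.

\begin{lemma}\label{nec}
Let $\delta\ge2$ and $\A\in Z_\delta$, and let $\theta\in D(\A,m)$ be nonzero of degree $d$. Then $\phi$ is neither constant nor the identity, and $\delta\le\delta_{\max}(m)$.
\end{lemma}

\noindent
\textbf{Proof}. If $\phi$ is constant, then $\theta$ is a polynomial multiple of a constant vector, which lies on at most one line of $\A$. So $d\ge|m|-\max m\ge|m|/2$. If $\phi$ is the identity, then $\theta$ is a polynomial multiple of $x\partial_x+y\partial_y$, so $d\ge|m|-h+1\ge|m|/2$. Both contradict $\delta\ge2$.

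It follows that no $\theta(\alpha_H)$ is zero, so $d\ge\max m$. The nonzero form $y\theta(x)-x\theta(y)$ vanishes on all $h$ lines, so $d\ge h-1$. If all $m_i\ge2$, then $d\ge h$, because $(\A,2)$ has exponents $(h,h)$ \cite[\S2]{WY}. Finally, $\delta\le h-2$ by (\ref{abe}). \owari

\begin{lemma}\label{exist}
If $2\le\delta\le\delta_{\max}(m)$, then $Z_{\ge\delta}$ is nonempty.
\end{lemma}

\noindent
\textbf{Proof}. Assume that $m_1\ge\cdots\ge m_h$. The hypothesis says that $\sum(m_i-1)\le2d-2$, $m_1\le d$ and $h\le d+1$, and that $m_h=1$ if $h=d+1$. In particular $d\ge2$, so $d(d-1)\ge2d-2$. Hence there are integers $0\le k_1,\ldots,k_d\le d-1$ with sum $2d-2$ such that $k_i\ge m_i-1$ for $i\le\min\{h,d\}$. Put $k_{d+1}=0$.

Apply Theorem \ref{cf} to the nonzero $k_i$. We get a map $(F:G)$ of degree $d$ with distinct fixed points $H_1,\ldots,H_{d+1}\in\PP^1$, of local degrees $k_i+1$. Then $F\partial_x+G\partial_y$ lies in $D(\A,m)$ for $\A=(H_1,\ldots,H_h)$. \owari
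\medskip

To describe $Z_{\ge\delta}$ locally, choose coordinates in which $H_i=\{x=z_iy\}$ with $z_i\in\C$. Consider the linear map
\begin{gather*}
T:\C[z]_{\le d}\oplus\C[z]_{\le d}\longrightarrow\bigoplus_{i=1}^h\C[t]/(t^{m_i}),\\
T(F,G)=\bigl(F(z_i+t)-z_iG(z_i+t)\bigr)_i .
\end{gather*}
Its kernel is the degree $d$ part of $D(\A,m)$. So $Z_{\ge\delta}$ is the locus where a matrix of size $|m|\times(2d+2)$, with entries in $\Z[z_1,\ldots,z_h]$, fails to be injective. In particular $Z_{\ge\delta}$ is closed, and for $\delta\ge2$ each of its components has codimension at most $|m|-2d-1=\delta-1$.

\begin{prop}\label{trans}
If $\delta\ge2$, then $Z_\delta$ is smooth of codimension $\delta-1$ at each of its points.
\end{prop}

\noindent
\textbf{Proof}. Fix $\A\in Z_\delta$. There the kernel of $T$ is spanned by one pair $(f,g)$, and $\dim\coker T=\delta-1$. The set $Z_\delta$ is open in $Z_{\ge\delta}$. After splitting off an invertible block of size $2d+1$ from $T$, we see that $Z_\delta$ is defined near $\A$ by $\delta-1$ functions, whose differential at $\A$ is
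$$
\sigma:\C^h\to\coker T,\qquad \sigma(e_i)=\Bigl[\frac{\partial T}{\partial z_i}(f,g)\Bigr].
$$
Here $(\partial T/\partial z_i)(f,g)$ has $i$-th component $(f'-z_ig'-g)(z_i+t)$, and its other components are zero. We have to prove that $\sigma$ is surjective.

\medskip\noindent
\emph{Step 1: reduction to residues.} Put $Q=\prod(z-z_i)^{m_i}$. For $u\in\C[z]_{\le\delta-2}$, define a functional on the target of $T$ by
$$
\Lambda_u\bigl((\rho_i)_i\bigr)=\sum_i\Res_{t=0}\ \frac{ug}{Q}(z_i+t)\,\rho_i(t)\,dt .
$$
Since $z_ig\equiv f$ modulo $(z-z_i)^{m_i}$, the number $\Lambda_u(T(F,G))$ is the sum of the finite residues of $u(gF-fG)\,dz/Q$. The numerator has degree at most $\delta-2+2d=|m|-2$, so this sum is zero. Thus $\Lambda_u$ is a functional on $\coker T$. Put
$$
\phi=\frac fg,\qquad R=\frac{ug^2}{Q},\qquad q=\phi'R=\frac{u(f'g-fg')}{Q}.
$$
The same congruence gives $\Lambda_u(\sigma(e_i))=\Res_{z_i}(q-R)\,dz$. As $u$ ranges over a space of dimension $\delta-1$, it suffices to derive a contradiction from the assumptions
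\begin{equation}\label{res}
u\ne0,\qquad\Res_{z_i}q\,dz=\Res_{z_i}R\,dz\quad(i=1,\ldots,h).
\end{equation}

\noindent
\emph{Step 2: $q$ equals its push-forward.} By Lemma \ref{nec}, $\phi$ has some degree $N\ge1$, and $q\ne0$. The polynomial $f'g-fg'=(f-z_ig)'g-(f-z_ig)g'$ has degree at most $2d-2$ and is divisible by $(z-z_i)^{m_i-1}$. So $q$ has only simple poles, and $q=O(z^{-4})$ at infinity. In particular $|q|$ is integrable over $\C$, and $q$ has at least four poles.

The form $R\,dz$ is regular at infinity, since $R=O(z^{-2})$. If it has a pole at $z_i$, then $g$ vanishes there to order less than $m_i$, so $\phi-z_i=(f-z_ig)/g$ vanishes at $z_i$. Thus all poles of $R\,dz$ are fixed points of $\phi$. Define
$$
\tilde q(\zeta)=\sum_{\phi(z)=\zeta}\frac{q(z)}{\phi'(z)^2}=\sum_{\phi(z)=\zeta}\frac{R(z)}{\phi'(z)} .
$$
By the second expression, $\tilde q\,d\zeta$ is the trace of $R\,dz$ under $\phi$. Hence it is regular on $\PP^1\setminus\{z_1,\ldots,z_h\}$, and its residue at $z_i$ is that of $R\,dz$. By the first expression and a change of variables,
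\begin{equation}\label{L1}
\int_\C|\tilde q|\ \le\ \int_\C\ \sum_{\phi(z)=\zeta}\frac{|q(z)|}{|\phi'(z)|^2}\ =\ \int_\C|q|\ <\ \infty ,
\end{equation}
so the poles of $\tilde q$ are simple. Now (\ref{res}) implies that $\tilde q=q$.

\medskip\noindent
\emph{Step 3: the contradiction.} Equality holds in (\ref{L1}). On a disc carrying inverse branches $\psi_1,\ldots,\psi_N$ of $\phi$, the functions $q_j=(q\circ\psi_j)(\psi_j')^2$ therefore satisfy $\sum q_j=q$ and $\sum|q_j|=|q|$. So each meromorphic function $q_j/q$ is real, hence constant. It follows that the rational function $(q\circ\phi)(\phi')^2/q$ is a constant, and $\sum q_j=q$ shows that this constant is $N$:
\begin{equation}\label{pull}
q(\phi(z))\,\phi'(z)^2=N\,q(z).
\end{equation}
Let $z_i$ be a pole of $q$, with residue $r\ne0$. By (\ref{res}) it is a pole of $R$, hence a fixed point of $\phi$. If $\phi$ has local degree $k$ there, the left side of (\ref{pull}) has order $k-2$ at $z_i$, so $k=1$. Comparing residues in (\ref{pull}) gives $\phi'(z_i)=N$. Then $R=q/\phi'$ has residue $r/N$ at $z_i$, and (\ref{res}) forces $N=1$. So $\phi$ is a M\"obius transformation with at least four fixed points. It is the identity, contrary to Lemma \ref{nec}. \owari
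\medskip

\noindent
\textbf{Proof of Theorem \ref{loci}}. By Proposition \ref{trans}, $Z_{\ge\delta+2}$ is empty or has codimension at least $\delta+1$. Every component of $Z_{\ge\delta}$ has codimension at most $\max\{\delta-1,0\}$, where for $\delta\le1$ we use $Z_{\ge\delta}=\mathcal C_h$. Hence $Z_\delta$ is open and dense in $Z_{\ge\delta}$. Together with Proposition \ref{trans} this proves (2).

For $\delta\ge2$, (1) now follows from Lemmas \ref{nec} and \ref{exist}. For $\delta\le1$ the locus $Z_\delta$ is nonempty, and $\delta\le\delta_{\max}(m)$ holds by $h\ge3$, the assumptions on $m$, and parity. \owari

\begin{rem}
The existence statement can fail over $\R$. For $m=(4,2,2,2)$ we have $\delta_{\max}=2$. Put the first line at $z=\infty$. A real point of $Z_2$ would give a real polynomial $\phi$ of degree at most $4$ with three real fixed critical points. The function $\phi(z)-z$ has slope $-1$ at each of them, so it would have at least five zeros.
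\end{rem}

\section{Conditions for freeness}

\noindent
\textbf{Proof of Corollary \ref{simple}}. The inequality is Theorem \ref{bound} for $m\equiv1$ and $i=\ell$, since $\lambda_\ell(\mu)=\max_{X\ne V}|\mu_X|/\codim X$.

In the case of equality, Theorem \ref{shift} (2) applies to a basis element $\omega_0\in\Omega^1(\A,1)$ of degree $-d_\ell$. The map $\theta\mapsto\nabla_\theta\omega_0$ lowers degrees by $d_\ell+1=2h/\ell$. For $\epsilon\equiv1$ it is an isomorphism $D(\A,1)\to\Omega^1(\A,1)$, so the multisets $\{d_i-2h/\ell\}$ and $\{-d_i\}$ agree. For $\epsilon\equiv0$ it shows that $\Omega^1(\A,2)$ has a basis in degree $-2h/\ell$, and we dualize. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{trdeg}}. All data are defined over a finitely generated field, which we embed in $\C$. Put $\delta=\Delta(m)$. The locus $Z_\delta$ is defined over $\Q$ and is invariant under $\mathrm{PGL}_2$. Normalize three of the lines to be $0,1,\infty$, so that the other coordinates are cross-ratios. By Theorem \ref{loci}, the corresponding slice of $Z_\delta$ is a $\Q$-variety of dimension $h-3-\max\{\delta-1,0\}$. Hence $\tau(\A)\le h-2-\delta$.

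If $\B$ is not free, Theorem \ref{yoshi} gives $a+b=d_1+d_2$ and $ab>d_1d_2$. Then $\delta\ge|a-b|+2\ge h-1-\tau(\A)$, which contradicts the first part. \owari

\end{document}
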